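\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{A Short Proof of the Coding Theorems for Channels with Asynchronous State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A state-dependent channel is considered whose encoder knows the state sequence non-causally, up to an unknown bounded delay. We give a short, self-contained proof of the general lower bound of Yemini, Somekh-Baruch and Leshem on its capacity, for any number of possible delays. Each message is assigned independent random subsets of the auxiliary sequence spaces. The error analysis consists of one exact expectation and the inequalities of Jensen, Markov and Chebyshev. It needs no superposition codebook, covering or packing lemma, Markov lemma, Fourier-Motzkin elimination or training sequence. The same argument yields the multi-letter bound of these authors and, with a short converse, their capacity formula for states known at both terminals.
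\end{abstract}

\begin{IEEEkeywords}
Asynchronism, channel capacity, compound channel, Gel'fand-Pinsker channel, non-causal side information, random coding.
\end{IEEEkeywords}

\section{Introduction}

The capacity of a memoryless channel whose states are revealed to the encoder was found by Shannon \cite{Shannon} in the causal case and by Gel'fand and Pinsker \cite{GP} in the non-causal case. For the compound version of the latter problem, Piantanida and Shamai \cite{PS} and Nair, El Gamal and Chia \cite{NEC} obtained a lower bound from superposition and Marton coding. It has one common auxiliary variable and one more for each possible channel.

Yemini, Somekh-Baruch and Leshem \cite{YSL} studied the asynchronous Gel'fand-Pinsker (AGP) channel, in which the uncertainty is a delay between the observed and the actual states. They represented it as a compound channel whose states have memory, and carried the bound of \cite{PS,NEC} over to it. We take the resulting bound, \cite[Theorem 3]{YSL}, as the main theorem of that paper. Its proof is written out there for two delays. The decoder first learns the delay by training. A superposition codebook is then analyzed with the covering lemma, extensions of a mutual covering lemma and of the Markov lemma, and a packing bound. Finally, the auxiliary rates are eliminated. Separate coding schemes are used in \cite{YSL} for a time-sharing bound and for the capacity with states known at both terminals.

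Several general techniques shorten proofs of this kind. Yassaee, Aref and Gohari \cite{YAG} analyze stochastic encoders and decoders on indexed subcodebooks by Jensen's inequality. Random binning \cite{OSRB} and constrained random number generators \cite{MM} sample a target distribution subject to hash constraints; they combine a uniformity theorem for the hashes with a Slepian-Wolf theorem. Liu, Yassaee and Verd\'u \cite{LYV} prove multivariate covering lemmas through the concentration of a weighted sum. The Poisson matching lemma of Li and Anantharam \cite{LA} gives a very short proof for one auxiliary variable, while their treatment of Marton coding retains a subcodebook.

In this paper we prove the main theorem directly, for every number of delays. For each message and each auxiliary variable $U_j$, every sequence is retained independently with odds $1:a_j$. This construction has three consequences.
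\begin{itemize}
\item The encoder is analyzed by expanding a single product. The resulting identity, (\ref{eq:identity}) below, produces all the covering conditions at once. No concentration of the codebook, or uniformity of a hash, has to be shown.
\item All auxiliary variables are treated alike, so the codebook has no layers. Any $a_j>0$ is allowed, so the auxiliary rates can be written down with no sign or integrality constraints.
\item The error probability is bounded by an expectation under the target distribution. The memory of the states therefore matters only in a weak law of large numbers.
\end{itemize}

The closest earlier technique is that of \cite{YAG}, from which we take the application of Jensen's inequality to the normalizing constant of a stochastic encoder. Sampling under random constraints, and the entropy form of the rate conditions, follow \cite{OSRB,MM}. Mixing over the unknown channel at the decoder is a classical device for compound channels \cite{BBT}, and the compound representation is that of \cite{YSL}. Our contribution is the random-subset ensemble with its exact identity, and the proof that results from it.

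Section \ref{sec:models} defines the channels. Section \ref{sec:agp} states the main theorem, reduces it to one proposition, and deduces Theorems 1, 2 and 4 of \cite{YSL}. Section \ref{sec:both} treats Theorem 7 of \cite{YSL}, and Section \ref{sec:conclusion} concludes. The coding scheme and the converse are in the appendices. The feedback and causal theorems of \cite{YSL} are brief reductions to known results and are not revisited.

\section{Channel Models and Definitions}\label{sec:models}

All alphabets are finite and logarithms are to base $2$. We write $x^n=(x_1,\ldots,x_n)$, $[D]=\{1,\ldots,D\}$ and $U_J=(U_j)_{j\in J}$. The channel $P_{Y|X,S}$ is memoryless and its states are i.i.d.\ with law $P_S$. The delay $d$ is fixed during a block, is unknown to both terminals, and lies in $\mathcal D=\{-d_{min},\ldots,d_{max}\}$, where $d_{min},d_{max}\geq0$. Put $D=|\mathcal D|$.

The message $M$ is uniform on a set of size $\lceil 2^{nR}\rceil$. A rate $R\ge 0$ is achievable if there are deterministic codes whose average error probability tends to zero under every delay. The capacity is the supremum of the achievable rates.

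\subsection{The Asynchronous Gel'fand-Pinsker Channel}

Let $(A_i)_{i\in\mathbb Z}$ be i.i.d.\ with law $P_S$. The encoder sees $(M,A^n)$, the channel state at time $i$ is $A_{i+d}$, and the decoder sees $Y^n$. The observed and actual states then have the joint law specified in \cite{YSL}. Denote the capacity by $C_{AGP}$, and define the window
\[
V_i=(A_{i-d_{min}},\ldots,A_{i+d_{max}}).
\]

\subsection{States Available at Both Terminals}

Here both terminals see $S^n$, and the channel state at time $i$ is $S_{i-d}$. This state is arbitrary if $i-d\notin[n]$. Denote the capacity by $C_{ACSITR}$. In this model the window is
\[
V_i=(S_{i-d_{max}},\ldots,S_{i+d_{min}}).
\]

\subsection{The Compound Representation}\label{sec:compound}

By a \emph{compound channel} we mean transition laws $K_l(y|x,v)$, $l\in[D]$, together with states $V_1,V_2,\ldots$ of common law $P_V$, such that $V_i$ and $V_{i'}$ are independent whenever $|i-i'|\geq D$. The encoder sees $(M,V^n)$ and the decoder sees $Y^n$. One unknown $K_l$ acts memorylessly throughout the block, and the error probability must vanish for every $l$.

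The windows of an i.i.d.\ sequence give such a channel, with
\begin{equation}\label{eq:compound}
P_V(v)=\prod_{l=1}^D P_S(v(l)),\qquad K_l(y|x,v)=P_{Y|X,S}(y|x,v(l)),
\end{equation}
where $v(l)$ is the $l$-th entry of $v$. Each delay corresponds to one value of $l$.

In both models above, the window $V_i$ lies inside the observed sequence for $n-D+1$ consecutive times, which we call \emph{interior}. A compound code can be run at these times, with a fixed input sent and the output ignored at the other $D-1$ times. Asymptotically this costs no rate.

\section{The AGP Channel}\label{sec:agp}

\subsection{The General Lower Bound}

Throughout, $Y_l$ denotes the output of $K_l$ with input $(X,V)$. Given $(X,V)$, it is independent of the auxiliary variables.

\begin{theorem}[{\cite[Theorem 3]{YSL}}]\label{thm:main}
For every joint law $P_TP_VP_{W,U_1,\ldots,U_D,X|V,T}$,
\begin{align}
C_{AGP}\geq\min_{\emptyset\neq L\subseteq[D]}\frac1{|L|}\bigg[&\sum_{l\in L}I(W,U_l;Y_l|T)-|L|\,I(W;V|T)\nonumber\\
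&+H(U_L|W,V,T)-\sum_{l\in L}H(U_l|W,T)\bigg].\label{eq:main}
\end{align}
\end{theorem}

We obtain the theorem from the following form of it, in which the common variable is called $U_0$.

\begin{proposition}\label{prop}
Fix a compound channel and a law $P_{U_0,\ldots,U_D,X|V}$. A rate $R\geq0$ is achievable if, for every nonempty $L\subseteq[D]$,
\begin{equation}\label{eq:condition}
\sum_{l\in L}\big[R+H(U_0,U_l|Y_l)-H(U_0|V)\big]<H(U_L|U_0,V).
\end{equation}
\end{proposition}

In the coding scheme, each message owns $D+1$ random sets of sequences. The encoder samples the target distribution, conditioned on each auxiliary sequence lying in its set. The decoder selects the message whose sets carry the most posterior mass, computed letter by letter and summed over the possible channels. Appendix \ref{app:code} gives the complete proof.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Draw $T^n$ i.i.d.\ with law $P_T$, independently of everything else, and reveal it to both terminals. This gives a compound channel with state $(V,T)$ and output $(Y,T)$. Apply Proposition \ref{prop} to it with $U_0=W$. Since
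\[
I(W,U_l;Y_l|T)-I(W;V|T)-H(U_l|W,T)=H(W|V,T)-H(W,U_l|Y_l,T),
\]
condition (\ref{eq:condition}) says exactly that $R$ is less than the right side of (\ref{eq:main}). To remove the shared sequence, fix a value of $T^n$ for which the sum of the $D$ error probabilities is at most its mean. This proves the bound for every compound channel, and Section \ref{sec:compound} transfers it to the AGP channel.
\end{IEEEproof}

\subsection{An Example - The Binary Additive Channel}

Let $Y=X\oplus S$. Take $X$ uniform and independent of $V$, take $U_0$ constant, and put $U_l=X\oplus V(l)=Y_l$. Condition (\ref{eq:condition}) reads $|L|R<1$, so $C_{AGP}\geq1/D$, as in \cite{YSL}. Here the $l$-th set of a message is a subset of $\{0,1\}^n$ of density somewhat below $2^{-nR}$. The encoder picks an input whose output under the $l$-th delay lies in the $l$-th set, for every $l$.

\subsection{The Other Lower Bounds}

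For $D=2$, the three sets $L$ in (\ref{eq:main}) give the three terms of \cite[Theorem 2]{YSL}. The time-sharing bound is also a special case.

\begin{corollary}[{\cite[Theorem 1]{YSL}}]
Let $A\sim P_S$ and fix $P_{U,X|A}$. Let $p_1$ be the law of $(U,Y)$ when the channel state is $A$, and $p_2$ its law when the state has law $P_S$ and is independent of $(A,U,X)$. Then
\[
C_{AGP}\geq\frac1D I_{p_1}(U;Y)+\frac{D-1}{D}I_{p_2}(U;Y)-I(U;A).
\]
\end{corollary}

\begin{IEEEproof}
In Theorem \ref{thm:main}, let $T$ be uniform on $[D]$, let the $U_l$ be constant, and draw $(W,X)$ from $P_{U,X|A}(\cdot,\cdot|V(T))$. Then $I(W;V|T)=I(U;A)$. Given $T=t$, the pair $(W,Y_l)$ has law $p_1$ if $t=l$ and law $p_2$ otherwise.
\end{IEEEproof}

For the multi-letter bound, replace $(V,X,Y_l)$ in Theorem \ref{thm:main} by $(V^k,X^k,Y_l^k)$, where $V^k$ consists of $k$ consecutive windows. Let $R_k$ be $1/k$ times the supremum of the right side of (\ref{eq:main}) over all choices of the input and of finite auxiliary variables. Theorem 4 of \cite{YSL} is the bound $C_{AGP}\geq\lim_kR_k$. Fano's inequality shows that it is tight.

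\begin{corollary}
The limit $\lim_{k\to\infty}R_k$ exists and equals $C_{AGP}$.
\end{corollary}

\begin{IEEEproof}
Grouping the channel uses into blocks of length $k$ gives another compound channel. The proof of Theorem \ref{thm:main}, applied to it, gives $R_k\leq C_{AGP}$.

Conversely, let $R$ be achievable, with encoders $f_k$. Take $W=M$ and $X^k=f_k(M,A^k)$, and let $T$ and the $U_l$ be constant. This is allowed because $V^k$ determines $A^k$. Now $I(W;V^k)=0$, and Fano's inequality gives $I(W;Y_l^k)\geq kR-o(k)$ for every $l$. Hence $\liminf_kR_k\geq R$.
\end{IEEEproof}

\section{Asynchronous Channels with States Available at Both Terminals}\label{sec:both}

When the decoder also sees the states, Proposition \ref{prop} attains the capacity with the channel input as the only auxiliary variable.

\begin{theorem}[{\cite[Theorem 7]{YSL}}]\label{thm:both}
With $P_V$ and $K_l$ as in (\ref{eq:compound}),
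\begin{equation}\label{eq:both}
C_{ACSITR}=\max_{P_{X|V}}\min_{l\in[D]}I(X;Y_l|V).
\end{equation}
\end{theorem}

Both parts are proved in Appendix \ref{app:both}. The proof applies unchanged with $V_i=S_i$, an arbitrary finite family $K_l$, and all times interior. This gives \cite[Corollary 1]{YSL}.

\section{Conclusion}\label{sec:conclusion}

We proved the general lower bound for the AGP channel by assigning independent random subsets to the messages. One conditional expectation accounts for the encoder, and one unconditional expectation accounts for the competing messages. The decoder never estimates the delay. This single scheme replaces the three that are analyzed in the appendices of \cite{YSL}.

\appendices

\section{Proof of Proposition \ref{prop}}\label{app:code}

For $\delta>0$ and $l\in[D]$, define the real numbers
\begin{equation}\label{eq:rates}
r_0=H(U_0|V)-\delta,\qquad r_l=R+H(U_0,U_l|Y_l)+\delta-r_0.
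\end{equation}
They may be negative. By (\ref{eq:condition}), we can fix $\delta$ so small that $\sum_{l\in L}r_l<H(U_L|U_0,V)$ for every nonempty $L\subseteq[D]$. Then
\begin{equation}\label{eq:subsets}
\sum_{j\in J}r_j<H(U_J|V)\qquad\text{for every nonempty }J\subseteq\{0,\ldots,D\}.
\end{equation}
Indeed, if $0\notin J$, drop the conditioning on $U_0$. If $0\in J$, use $r_0<H(U_0|V)$ and the chain rule. Put $a_j=2^{nr_j}$.

Boldface letters denote sequences of length $n$, and $\bu=(\bu_0,\ldots,\bu_D)$. Let $P(\bv)$ be the law of $V^n$. Let $P(\bu,\bx|\bv)$, $K_l(\by|\bx,\bv)$ and $Q_l(\bu_0,\bu_l|\by)$ be the $n$-fold products of $P_{U_0,\ldots,U_D,X|V}$, $K_l$ and $P_{U_0,U_l|Y_l}$, respectively. Conditional laws given letters of probability zero are chosen arbitrarily. The target distribution for channel $l$ is
\[
P_l(\bv,\bu,\bx,\by)=P(\bv)P(\bu,\bx|\bv)K_l(\by|\bx,\bv).
\]

\textbf{Codebook Generation:}
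For each message $m$, each $j\in\{0,\ldots,D\}$ and each $\bu_j\in\mathcal U_j^n$, independently put $\bu_j$ into a set $\mathcal C_{m,j}$ with probability $1/(1+a_j)$. The weights
\[
\chi_{m,j}(\bu_j)=(1+a_j)\,\mathbf 1\{\bu_j\in\mathcal C_{m,j}\}
\]
are independent and have mean $1$.

\textbf{Encoding:}
Given $m$ and $\bv$, draw $(\bu,\bx)$ with probability
\[
\frac{P(\bu,\bx|\bv)\prod_j\chi_{m,j}(\bu_j)}{N_m(\bv)},
\qquad\text{where}\quad
N_m(\bv)=\sum_{\bu'}P(\bu'|\bv)\prod_{j=0}^D\chi_{m,j}(\bu'_j),
\]
and send $\bx$. If $N_m(\bv)=0$, send a fixed sequence.

\textbf{Decoding:}
Given $\by$, output a message $m$ with the largest score
\[
\sigma_m(\by)=\sum_{k=1}^D\ \sum_{\bu'_0,\bu'_k}Q_k(\bu'_0,\bu'_k|\by)\,\chi_{m,0}(\bu'_0)\,\chi_{m,k}(\bu'_k).
\]
For fixed $\by$, every score has mean $D$.

\textbf{Analysis of the Probability of Error:}
Fix the channel $l$, the transmitted message $m$, and a tuple $(\bv,\bu,\bx,\by)$ of positive $P_l$-probability. Define
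\[
\alpha=\sum_{\emptyset\neq J\subseteq\{0,\ldots,D\}}P(\bu_J|\bv)\prod_{j\in J}a_j,
\qquad
\theta=a_0a_lQ_l(\bu_0,\bu_l|\by),
\qquad
\beta=\frac{D\,2^{nR}}{\theta}.
\]
Consider two events that depend only on the codebook:
\[
F=\{\bu_j\in\mathcal C_{m,j}\text{ for all }j\},\qquad
G=\Big\{\sum_{m'\neq m}\sigma_{m'}(\by)<\theta\Big\}.
\]
On $F$ we have $N_m(\bv)>0$ and $\sigma_m(\by)\geq\theta$. Hence on $F\cap G$ the output $\by$ is decoded as $m$. The event $G$ is independent of the sets of message $m$, and Markov's inequality gives $\Pr(G)\geq(1-\beta)^+$.

Conditioning on $F$ sets each $\chi_{m,j}(\bu_j)$ to $1+a_j$ and leaves all the other weights independent with mean $1$. Therefore
\begin{equation}\label{eq:identity}
\E[N_m(\bv)\,|\,F]=\sum_{\bu'}P(\bu'|\bv)\prod_{j=0}^D\big(1+a_j\mathbf 1\{\bu'_j=\bu_j\}\big)=1+\alpha,
\end{equation}
where the last step expands the product.

Note that $\prod_j\chi_{m,j}(\bu_j)=\mathbf 1_F/\Pr(F)$. Thus, given a codebook in $F$, the probability that the state is $\bv$, the encoder draws $(\bu,\bx)$ and the output is $\by$ equals
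\[
\frac{P_l(\bv,\bu,\bx,\by)}{\Pr(F)\,N_m(\bv)}.
\]
Averaged over codebooks, the probability that this tuple occurs and is decoded correctly is therefore at least
\[
P_l(\bv,\bu,\bx,\by)\,\Pr(G)\,\E\Big[\frac1{N_m(\bv)}\,\Big|\,F\Big]
\geq P_l(\bv,\bu,\bx,\by)\,\frac{(1-\beta)^+}{1+\alpha},
\]
by Jensen's inequality and (\ref{eq:identity}). Summing over the tuples, we find that the mean error probability on channel $l$ satisfies
\begin{equation}\label{eq:error}
\bar P_{e,l}\leq1-\E_{P_l}\Big[\frac{(1-\beta)^+}{1+\alpha}\Big].
\end{equation}

It remains to show that $\alpha,\beta\to0$ in $P_l$-probability. Under $P_l$, the letters at each time have the single-letter joint law, and the letters at two times at least $D$ apart are independent. The time average of a fixed function of the letters, finite on their support, thus has variance $O(D/n)$. By Chebyshev's inequality,
\[
-\frac1n\log P(\mathbf U_J|\mathbf V)\to H(U_J|V),\qquad
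-\frac1n\log Q_l(\mathbf U_0,\mathbf U_l|\mathbf Y)\to H(U_0,U_l|Y_l)
\]
in probability. Each of the finitely many terms of $\alpha$ tends to zero by (\ref{eq:subsets}), and $\frac1n\log\beta\to-\delta$ by (\ref{eq:rates}). The ratio in (\ref{eq:error}) lies in $[0,1]$, so $\bar P_{e,l}\to0$ for every $l$.

Finally, make the encoder's draws in advance for all pairs $(m,\bv)$. For some realization of these draws and of the codebook, the sum of the $D$ average error probabilities is at most $\sum_l\bar P_{e,l}$. This realization is the required deterministic code.\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:both}}\label{app:both}

\begin{IEEEproof}[Achievability]
At the interior times the decoder knows $V_i$. Apply Proposition \ref{prop} with output $(Y,V)$, with $U_0=X$, and with $U_1,\ldots,U_D$ constant. Condition (\ref{eq:condition}) holds as soon as
\[
R<H(X|V)-H(X|Y_l,V)=I(X;Y_l|V)
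\]
for every $l$.
\end{IEEEproof}

\begin{IEEEproof}[Converse]
Take codes of rate $R$ with vanishing error probabilities. Let $\mathcal I$ be the set of interior times, and let $Y_{l,i}$ be the output at time $i$ under the $l$-th delay. The outputs outside $\mathcal I$ have entropy at most $(D-1)\log|\mathcal Y|$. Since $M$ is independent of $S^n$, Fano's inequality gives
\begin{align*}
nR-o(n)&\leq H(Y_{l,\mathcal I}|S^n)-H(Y_{l,\mathcal I}|M,S^n)\\
&\leq\sum_{i\in\mathcal I}\big[H(Y_{l,i}|V_i)-H(Y_{l,i}|X_i,V_i)\big]
=\sum_{i\in\mathcal I}I(X_i;Y_{l,i}|V_i).
\end{align*}
The second line holds because $S^n$ determines each interior $V_i$ and, given $(M,S^n)$, the interior outputs are independent with laws $K_l(\cdot|X_i,V_i)$.

Each interior $V_i$ has law $P_V$, and $I(X;Y_l|V)$ is concave in $P_{X|V}$. The last sum is therefore at most $nI(X;Y_l|V)$, evaluated at
\[
P_{X|V}=\frac1{|\mathcal I|}\sum_{i\in\mathcal I}P_{X_i|V_i}.
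\]
This law does not depend on $l$, since the encoder does not know the delay. Minimizing over $l$, maximizing over $P_{X|V}$ and letting $n\to\infty$ shows that $R$ is at most the right side of (\ref{eq:both}).
\end{IEEEproof}

\end{document}
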